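# A short proof of the metatheorem on computable bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harrison-Trainor, Melnikov and Montalbán gave two conditions under which a computable structure with a pregeometry has two $\Delta^0_2$-isomorphic computable copies, one with a computable basis and one without. We give a short proof of their theorem. For the first copy, we only have to cover certain finite c.e. sets, and independence follows by counting. For the second, we replace a priority argument by a direct coding, which also gives a stronger conclusion.

## 1. The theorem and what is new

Let $M$ be a computable structure with domain $\omega$, and let $\mathrm{cl}$ be a pregeometry on $M$. We transport $\mathrm{cl}$ to copies of $M$ along isomorphisms. It is *r.i.c.e.* if, in every copy, the relations $x\in\mathrm{cl}(y_1,\dots,y_n)$ are c.e. relative to that copy, uniformly in $n$. A tuple is *independent over* $\bar c$ if no entry lies in the closure of $\bar c$ and the other entries.

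Condition G of [HMM] is the conjunction of (G1) and (G2) below, and Condition B is (B).

**(G1)** Let $\bar u,\bar v$ be $n$-tuples, each independent over $\bar c$, and let $M\models\varphi(\bar c,\bar u)$ with $\varphi$ existential. Then $M\models\varphi(\bar c,\bar w)$ for some $\bar w$ independent over $\bar c$ such that $w_j\in\mathrm{cl}(\bar c,v_1,\dots,v_j)$ for all $j\le n$.

**(G2)** The set of pairs $(\bar c,\varphi)$, where $\varphi$ is existential and $M\models\varphi(\bar c,\bar u)$ for some $\bar u$ independent over $\bar c$, is c.e.

**(B)** There is an $m$ such that, for every nonempty $\bar c$ of dimension at least $m$, every existential formula $\varphi(\bar c,x)$ with a solution in $M$ has a solution in $\mathrm{cl}(\bar c)$.

**Theorem** ([HMM, Theorem 1.2]). *Let $\mathcal K$ be a class of computable structures with a r.i.c.e. pregeometry. Suppose every infinite-dimensional $M\in\mathcal K$ satisfies Conditions G and B. Then $\mathcal K$ has the Mal'cev property: every such $M$ has $\Delta^0_2$-isomorphic computable copies $\mathcal G$ and $\mathcal B$, where $\mathcal G$ has a computable basis and $\mathcal B$ has none.*

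We prove the following two statements. In both, $M$ is computable and $\mathrm{cl}$ is r.i.c.e. and of infinite dimension.

**Theorem A.** *Under* (G1) *and* (G2), *$M$ is $\Delta^0_2$-isomorphic to a computable structure $\mathcal G$ with a computable basis.*

**Theorem B.** *Under* (B), *for every infinite c.e. set $C$, $M$ is $C$-computably isomorphic to a computable structure $\mathcal B$ in which every infinite independent set computes $C$.*

The Theorem follows by taking $C=\emptyset'$ and composing the isomorphisms.

### Previous work

The Theorem unifies work of Mal'cev [Ma] on vector spaces, Nurtazin and Dobritsa (see [Do]) on torsion-free abelian groups, and Goncharov, Lempp and Solomon [GLS] on ordered groups. It is applied to differentially closed, difference closed and real closed fields in [HMM], and to valued fields in [HT].

The only earlier proof I know is the one in [HMM, §3]. It approximates $\mathrm{cl}$ by operators $\mathrm{cl}_t$ that need not be pregeometries. It then builds $\mathcal G$ subject to six invariants (P1)–(P6), involving "$t$-independence" and "$\omega$-least span at $t$". The construction of $\mathcal B$ is a finite injury argument against dependence algorithms, given as a sketch. A separate proposition passes from dependence algorithms to bases.

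### What is new

1. **Independence is obtained by counting.** The longest initial segment $W_i$ of $M$ of dimension $i$ is finite and uniformly c.e. If the span of $b_1,\dots,b_i$ contains $W_i$ for every $i$, then $b_1,b_2,\dots$ is a basis. One covering requirement therefore gives independence, spanning and surjectivity. We need no approximate closure operators, $t$-independence or approximate least spans.

2. **Convergence is immediate.** Elements may have many names, so each name can be given a fixed level in advance. A name of level $i$ moves only when one of the finite sets $W_1,\dots,W_i$ grows.

3. **The copy $\mathcal B$ needs no priority argument.** When $e$ enters $C$, we collapse everything built so far to dimension at most $2e$ over fixed parameters. The conclusion is stronger than the absence of a computable basis.

From [HMM] I keep the idea of preserving existential witnesses to dependence, the chain of closed sets that the basis is to span, and the *safeness* test through which (G2) enters. Presenting a structure by names with repetitions is standard [Mo, Chapter I]. Coding c.e. sets into dependence is classical for vector spaces [MN]. No result of [HMM] is used.

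## 2. States and runs

Besides elementary facts about dimension and the limit lemma, we use only the usual syntactic description of r.i.c.e. relations. This is also the starting point of [HMM].

**Fact** ([AKMS], [Ch]; for this uniform version see [Mo, Chapter II]). *There are a finite tuple $\bar d$ in $M$ and uniformly c.e. sets $S_n$ of existential formulas with parameters $\bar d$ such that $b\in\mathrm{cl}(c_1,\dots,c_n)$ if and only if $M\models\sigma(b,c_1,\dots,c_n)$ for some $\sigma\in S_n$.*

Enlarge $\bar d$ so that it is nonempty and, when (B) is assumed, has dimension at least $m$. Put
$$\langle X\rangle=\mathrm{cl}(X\cup\bar d).$$
This is again a pregeometry of infinite dimension. From now on, formulas may mention $\bar d$. The words *span*, *dimension*, *independent* and *basis* refer to $\langle\cdot\rangle$ unless prefixed by "cl".

Applying the hypotheses to $\bar d\bar c$ shows that they hold for $\langle\cdot\rangle$ and every tuple $\bar c$, including the empty one. The Fact expresses $x\in\langle\bar y\rangle$ as a uniformly c.e. disjunction of existential formulas. We call these formulas *certificates* for $x\in\langle\bar y\rangle$.

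Fix variables $x_0,x_1,\dots$. Fix a computable list $\alpha_0,\alpha_1,\dots$ of all atomic formulas, repetitions allowed, in which $\alpha_s$ uses only variables among $x_0,\dots,x_s$.

A **state** is a pair $(\Theta,p)$, where $p$ assigns elements of $M$ to finitely many variables and $\Theta$ is a finite set of existential formulas in these variables that are true under $p$. A *solution* of $\Theta$ is any assignment to the same variables that makes $\Theta$ true.

We say that $\Theta$ *certifies* $x\in\langle\bar y\rangle$ if it contains a certificate for this. In that case $q(x)\in\langle q(\bar y)\rangle$ for every solution $q$. Conversely, if $p(x)\in\langle p(\bar y)\rangle$, we can add a certificate to $\Theta$ and still have a state. Both "is a state" and "certifies" are c.e. conditions.

A **run** is a computable sequence of states $(\Theta_s,p_s)$, starting with $(\emptyset,\emptyset)$, such that for all $s$:

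**(R)** $\Theta_{s+1}$ includes $\Theta_s$ and contains $\alpha_s$ or $\neg\alpha_s$, and $\operatorname{dom}p_{s+1}\supseteq\operatorname{dom}p_s\cup\{x_s\}$.

**Lemma 1.** *Suppose that in a run $f(x)=\lim_s p_s(x)$ exists for every variable $x$, and that $f$ is onto $M$. Then $f$ satisfies every $\Theta_s$. Moreover, there are a computable structure $N$ and an isomorphism $g:N\to M$ with $g\le_T f\le_T\emptyset'$, such that the map $x\mapsto[x]:=g^{-1}(f(x))$ is computable.*

*Proof.* A formula in $\Theta_s$ is true under all later assignments, and hence under $f$. By (R), we can therefore decide which atomic formulas, including equalities, are true under $f$. So we can list in order the variables $z_0,z_1,\dots$ whose $f$-value differs from that of every earlier variable.

Put $g(n)=f(z_n)$, and let $N$ be the pullback of $M$ along this bijection. Its atomic diagram is decidable. We compute $[x]$ by searching for the $n$ with $f(x)=f(z_n)$. ∎

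In both constructions, the requirements on the next term of the run are c.e., and we take the first candidate found to meet them. So we only have to show that a candidate *exists*, and that argument need not be effective.

## 3. Proof of Theorem A

For $i\ge1$ let
$$W_i=\{n:\dim\{0,\dots,n\}\le i\}.$$
These sets are uniformly c.e., since $n\in W_i$ if and only if $0,\dots,n$ lie in the span of some $i$ elements. Write $W_i^t$ for the part enumerated in $t$ steps.

As $n$ grows, $\dim\{0,\dots,n\}$ tends to infinity in steps of at most $1$. So **$W_i$ is finite and has dimension exactly $i$**, and $\bigcup_iW_i=M$. Put $F_i=\langle W_i\rangle$ and $F_0=\langle\emptyset\rangle$.

Give the variables $x_0,x_1,x_2,\dots$ the *levels*
$$1,\quad 1,2,\quad 1,2,3,\quad\dots$$
Each level has infinitely many variables, and $x_s$ has level at most $s+1$. Let $a_i$ be the first variable of level $i$. The $a_i$ will name the basis. Let $V_i$ be the set of variables of level at most $i$, so that $V_0=\emptyset$. We write $p(V_i)$ for the set of values that $p$ takes on $V_i$.

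### The construction

Call $(\Theta,p,t)$ **$s$-admissible** if $(\Theta,p)$ is a state with $\{a_1,\dots,a_s\}\subseteq\operatorname{dom}p\subseteq V_s$, and:

1. *(Levels)* $\Theta$ certifies $x\in\langle a_1,\dots,a_i\rangle$ for each $x\in\operatorname{dom}p$ of level $i$.
2. *(Covering)* $W_i^t\subseteq p(V_i)$ for $1\le i\le s$.
3. *(Safeness)* For $0\le i<s$, some solution $q$ of $\Theta$ agrees with $p$ on $V_i$ and has $q(a_{i+1}),\dots,q(a_s)$ independent over $p(V_i)$.

Admissibility is c.e. To see this for (3), let $\varphi_i$ be $\bigwedge\Theta$ with all variables outside $V_i\cup\{a_{i+1},\dots,a_s\}$ existentially quantified. Apply (G2) to $\varphi_i$, taking the values of $p$ on $V_i$ as $\bar c$.

Start with the $0$-admissible triple $(\emptyset,\emptyset,0)$. Given an $s$-admissible $(\Theta_s,p_s,t_s)$, search for an $(s+1)$-admissible $(\Theta_{s+1},p_{s+1},t_{s+1})$ with $t_{s+1}>t_s$ that satisfies (R) and the following permitting rule.

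**(P)** For $i\le s$: if $W_j^{t_{s+1}}=W_j^{t_s}$ for all $1\le j\le i$, then $p_{s+1}$ extends $p_s{\restriction}V_i$.

### The search succeeds

Write $(\Theta,p,t)$ for the current triple. Let $k\le s$ be greatest such that $W_j^t=W_j$ for all $1\le j\le k$, allowing $k=0$. We first find a solution $q$ of $\Theta$ that agrees with $p$ on $V_k$ and satisfies
$$\langle q(a_1),\dots,q(a_j)\rangle=F_j\qquad\text{for all }j\le s.\tag{$*$}$$

For $1\le j\le k$, conditions (2) and (1) give
$$W_j\subseteq p(V_j)\subseteq\langle p(a_1),\dots,p(a_j)\rangle .$$
Since $\dim W_j=j$, all three sets have span $F_j$. If $k=s$, take $q=p$.

If $k<s$, choose $v_j\in F_j\setminus F_{j-1}$ for $k<j\le s$. These elements are independent over $\langle p(V_k)\rangle=F_k$. By safeness at $k$, we may apply (G1) to $\varphi_k$ and $\bar v$. We obtain a solution $q$ of $\Theta$, agreeing with $p$ on $V_k$, such that $q(a_{k+1}),\dots,q(a_s)$ are independent over $F_k$ and each $q(a_j)$ lies in $F_j$. Thus $q(a_1),\dots,q(a_j)$ are $j$ independent elements of $F_j$, which proves $(*)$.

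Now extend $q$ to an assignment $p'$ as follows.

- Give $a_{s+1}$ a value in $F_{s+1}\setminus F_s$.
- For $1\le j\le s+1$, assign each element of $W_j$ to a fresh variable of level $j$.
- If $x_s$ still has no value, give it the value $0\in W_1$.

Every assigned variable of level $j$ now has its value in $F_j=\langle p'(a_1),\dots,p'(a_j)\rangle$. For the old variables, this holds because $q$ satisfies the certificates in $\Theta$.

Form $\Theta'$ by adding to $\Theta$ the certificates that (1) requires for the new variables and one of $\alpha_s,\neg\alpha_s$, all chosen to be true under $p'$. Choose $t'>t$ with $W_j^{t'}=W_j$ for $1\le j\le s+1$.

The triple $(\Theta',p',t')$ satisfies (1), (2) and (R) by construction. The assignment $p'$ itself witnesses (3), since $p'(V_i)\subseteq F_i$ and $p'(a_{i+1}),\dots,p'(a_{s+1})$ are independent over $F_i$. The hypothesis of (P) holds only for $i\le k$, and $p'$ extends $p{\restriction}V_k$. So the search succeeds.

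### The limit

Fix $i\ge 1$. The sets $W_1,\dots,W_i$ are finite, so for all large $s$ they are fully enumerated by step $t_s$. From then on, by (P), no value on $V_i$ changes. Hence $f=\lim_sp_s$ exists, and (2) gives $W_i\subseteq f(V_i)$. In particular, $f$ is onto.

Lemma 1 now gives a computable structure $\mathcal G$ that is $\Delta^0_2$-isomorphic to $M$. Since $f$ satisfies the certificates,
$$W_i\subseteq f(V_i)\subseteq\langle f(a_1),\dots,f(a_i)\rangle\qquad\text{for all }i\ge1.$$
As $\dim W_i=i$ and the $W_i$ cover $M$, the elements $f(a_1),f(a_2),\dots$ are independent and span $M$.

So $A=\{[a_i]:i\ge1\}$ is a basis of $\mathcal G$. It is computable: if $x$ has level $i$, then $[x]\in A$ if and only if $[x]\in\{[a_1],\dots,[a_i]\}$. Adding to $A$ a maximal cl-independent subset of the finite tuple $g^{-1}(\bar d)$ gives a computable cl-basis. ∎

## 4. Proof of Theorem B

Let $e_0,e_1,\dots$ be a computable enumeration of $C$ without repetitions.

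### The construction

Start with the empty state. Given $(\Theta_s,p_s)$, call a variable $x_n\in\operatorname{dom}p_s$ *protected* if $n<e_s$ or $p_s(x_n)<e_s$. Search for a state $(\Theta_{s+1},p_{s+1})$ satisfying (R) and the following c.e. conditions.

**(a)** $p_{s+1}$ agrees with $p_s$ on the protected variables, and its range contains $0,\dots,s$.

**(b)** For some list $\bar y$ of at most $2e_s$ variables, $\Theta_{s+1}$ certifies $x_n\in\langle\bar y\rangle$ for all $n<s$.

### The search succeeds

The protected variables take at most $2e_s$ values. Let $\bar y$ contain one protected variable for each of these values, and put $E=\langle p_s(\bar y)\rangle$.

Starting from the solution $p_s$, move the unprotected variables into $E$ one at a time. To move $z$, hold fixed the protected variables and those already moved. Their values $\bar c$ lie in $E$. In $\bigwedge\Theta_s$, existentially quantify all the remaining variables except $z$. The resulting formula $\varphi(\bar c,z)$ has a solution, so by (B) it has one in $\langle\bar c\rangle\subseteq E$. Choose witnesses for the quantified variables and continue.

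We end with a solution of $\Theta_s$ that agrees with $p_s$ on the protected variables and takes all its values in $E$. Extend it by giving $x_s$ a value if it has none, and by assigning $0,\dots,s$ to fresh variables. Then add true certificates for (b), and whichever of $\alpha_s,\neg\alpha_s$ is true. This state meets the requirements.

### The limit

Given $n$, the oracle $C$ finds a stage $r>n$ such that $e_s>n$ for all $s\ge r$. At stage $r$, the variable $x_n$ has a value, and some variable has the value $n$. Both are protected from then on. So $f=\lim_sp_s$ exists, is onto, and is computable from $C$. Lemma 1 gives a computable structure $\mathcal B$ and a $C$-computable isomorphism $\mathcal B\to M$.

Let $X$ be an infinite cl-independent subset of $\mathcal B$. Given $e$, use $X$ to find an $\ell$ such that more than $2e+|\bar d|$ elements of $X$ occur among $[x_0],\dots,[x_{\ell-1}]$.

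If $e=e_s$ for some $s\ge\ell$, then (b) gives
$$f(x_0),\dots,f(x_{\ell-1})\in\mathrm{cl}(\bar d,f(\bar y))\qquad\text{with }|\bar y|\le2e,$$
contradicting the independence of $X$. Hence $e\in C$ if and only if $e\in\{e_0,\dots,e_{\ell-1}\}$. So $X$ computes $C$. ∎
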